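\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Recognizing pure $O$-sequences and linear spaces]{The complexity of recognizing pure $O$-sequences and the Hilbert functions of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

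\begin{abstract}
To ask for a projective plane of a given order is to ask whether an explicit sequence of integers is a pure $O$-sequence, or the $f$-vector of a pure simplicial complex, or the Hilbert function of the inverse system algebra of a linear space. We prove that each of these three classes of sequences is NP-hard to recognize. Our main result is that recognizing pure $O$-sequences is NP-complete already in three variables. We obtain the same conclusion for the graded Betti numbers of artinian monomial ideals in three variables and of the algebras of linear spaces. Thus, unless $\mathrm{P}=\mathrm{NP}$, none of these classes has an efficient numerical description like those of Macaulay and Kruskal-Katona.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

This note concerns the classification problems that stand behind the algebraic approach to finite projective planes. Cook, Migliore, Nagel, and Zanello \cite{CMNZ} attached monomial algebras to every finite linear space, computed their Hilbert functions and graded Betti numbers, and asked whether combinatorial commutative algebra can restrict the order of a projective plane. The most complete answer one could hope for is a numerical description of the invariants of all algebras of the relevant kind, to be applied afterwards to the planes. We will show that there is no efficient description of this sort, unless $\mathrm{P}=\mathrm{NP}$.

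Our general references are \cite{MS} for monomial ideals and \cite{GJ} for NP-completeness. The two main objects of the paper are the following.

\begin{defn}
An \emph{order ideal} is a finite nonempty set $X$ of monomials that contains all divisors of its elements. It is \emph{pure} if its maximal monomials have a common degree $e$, the \emph{socle degree}. In this case the sequence $(h_0,\dots,h_e)$, where $h_j$ counts the monomials of degree $j$ in $X$, is a \emph{pure $O$-sequence} of \emph{codimension} $h_1$.
\end{defn}

Pure $O$-sequences are the Hilbert functions of artinian monomial level algebras. If all monomials are required to be squarefree, one obtains the $f$-vectors of pure simplicial complexes.

\begin{defn}
A \emph{linear space} consists of a finite set of points and a family of subsets of size at least two, called lines, such that each pair of points is contained in a unique line. If the points are $1,\dots,d$, its \emph{inverse system algebra} is the quotient of $K[x_1,\dots,x_d]$ by the squares of the variables and the products of three noncollinear variables. Here and below, $K$ is any field.
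\end{defn}

For a projective plane of order $q$, with $d=q^2+q+1$ points, this algebra has Hilbert function
\begin{equation}\label{eq:plane}
\left(1,\ d,\ d\binom{q+1}{2},\ d\binom{q+1}{3},\ \dots,\ d\binom{q+1}{q+1}\right).
\end{equation}
Conversely, a pure order ideal with these numbers comes from a plane (cf.\ \cite{Bj, BMMNZ}).

Pure $O$-sequences were introduced by Stanley \cite{St}, and their classification has been open since. Necessary inequalities are due to Hibi \cite{Hi} and Hausel \cite{Ha}, the case of socle degree three is treated in \cite{CKK}, and the monograph \cite{BMMNZ} is devoted to the general problem. A full answer has long been considered out of reach, for pure $f$-vectors as well, because it would settle the existence of planes and other designs (see \cite{BMMNZ} and \cite[Chapter 8]{Zi}). That argument compares one open problem with another, and it does not exclude a fast numerical test. Without the purity assumption, the theorems of Macaulay and of Kruskal and Katona do provide such tests. Nevo \cite{Ne} proposed computational complexity as a way to measure classification problems of this kind, in the setting of polytopes and spheres. We are not aware of an earlier hardness theorem for any of the classes studied here.

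Section \ref{sec:three} contains our main result: it is NP-complete to decide whether a sequence $(1,3,h_2,\dots,h_e)$ is a pure $O$-sequence (see Theorem \ref{thm:main}). Three is the least codimension in which this can happen (Remark \ref{rem:two}). The difficulty is that the input consists only of numbers, and a Hilbert function usually says little about the ideal, because Betti numbers may cancel. We use Hilbert functions that force the largest possible number of first syzygies. No cancellation can then occur, and a second extremal count forces the ideal to solve a numerical matching problem. The argument applies to Betti tables as well (Corollary \ref{cor:betti}).

In Section \ref{sec:pure} we pass to the squarefree case and prove that $f$-vectors of pure simplicial complexes are NP-hard to recognize (see Theorem \ref{thm:pure}).

Section \ref{sec:linear} deals with linear spaces themselves. By \cite{CMNZ}, the Hilbert function and the Betti table of the inverse system algebra each carry the same information as the list of the sizes of the lines. Erd\H{o}s \cite{Er} raised the problem of finding necessary and sufficient conditions for a list to arise in this way. We show that this problem, too, is NP-complete (see Theorem \ref{thm:linear} and Corollary \ref{cor:linear}).

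It follows that none of these classes can be recognized in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, every family of obstructions that can be written down and checked in polynomial time fails to exclude some nonrealizable sequence. We stress that we obtain no new restriction on $q$. Our theorems do not say that the special sequences \eqref{eq:plane} are hard to decide, and they leave room for algebraic arguments designed for planes, such as those sought in \cite{CMNZ} and, more recently, in \cite{ACR}. It would also be interesting to know whether the recognition of pure $O$-sequences remains hard in some fixed socle degree.


\section{Pure $O$-sequences in three variables}\label{sec:three}

Let $X$ be a pure order ideal of socle degree $e$ in $R=K[x_1,x_2,x_3]$, and let $I$ be the ideal spanned by the monomials outside $X$. Put
\[
h(z)=\sum_{j=0}^e h_jz^j,\qquad t=h_e,\qquad E=e+3.
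\]
For $\ba\in\NN^3$, let $|\ba|$ be the sum of its entries, and call $\delta(\ba)=E-|\ba|$ its \emph{codegree}. We write $\ba<\bb$ if $a_i<b_i$ for \emph{all} $i$, and $\ba\le\bb$ if $a_i\le b_i$ for all $i$. The unit vectors are $\be_1,\be_2,\be_3$. By convention, $x^{\ba}\notin I$ if $\ba$ has a negative entry.

A \emph{corner} is a vector $\bp$ such that $x^{\bp-(1,1,1)}$ is a maximal monomial of $X$. There are $t$ corners, each has codegree zero, and for $\ba\in\NN^3$ we have $x^{\ba}\in X$ if and only if $\ba<\bp$ for some corner $\bp$.


\subsection{Syzygies and minimal generators}

In this subsection, $i,j,k$ always denote the indices $1,2,3$ in some order. For $\bb\in\NN^3$, consider the simplicial complex
\[
\Gamma_{\bb}=\Big\{\tau\subset\{1,2,3\} \;:\; x^{\bb-\sum_{l\in\tau}\be_l}\in I\Big\}.
\]
By \cite[Theorem 1.34]{MS}, the multigraded Betti numbers of $R/I$ are $\beta_{n,\bb}=\dim_K\widetilde H_{n-2}(\Gamma_{\bb};K)$ for $n\ge1$. In particular, $\beta_{2,\bb}$ is nonzero exactly when $\Gamma_{\bb}$ has at least two components, and then it is one less than their number. Also, $\beta_{3,\bb}$ is $1$ if $\bb$ is a corner and $0$ otherwise. Hence
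\begin{equation}\label{eq:series}
(1-z)^3h(z)=1-\sum_{\bg}z^{|\bg|}+\sum_{\bb}\beta_{2,\bb}\,z^{|\bb|}-tz^E,
\end{equation}
where $x^{\bg}$ runs over the minimal generators of $I$.

\begin{defn}
An \emph{arm} is a pair $(\bp,i)$, where $\bp$ is a corner. Its \emph{length} $\ell_i(\bp)$ is the largest integer $\ell$ such that $\bb=\bp-\ell\be_i$ satisfies
\[
x^{\bb-\be_j}\in I\quad\text{and}\quad x^{\bb-\be_k}\in I.
\]
The vector $\bp-\ell_i(\bp)\be_i$ is the \emph{end} of the arm.
\end{defn}

Since $x^{\bp-(1,1,1)}$ is maximal in $X$, we have $1\le\ell_i(\bp)\le p_i$. The length of an arm is the codegree of its end. Arms are a form of the edge orientations of Schnyder \cite{Sc}, which Miller \cite{Mi} related to resolutions in three variables, and the extremal case below is closely related to the cogeneric ideals of \cite{MSY}. We prove directly the facts that we need.

\begin{prop}\label{prop:tight}
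We have $\sum_{\bb}\beta_{2,\bb}\le 3t$. If equality holds, then:
\begin{enumerate}
\item[(i)] for the end $\bb$ of an arm $(\bp,i)$, the index $i$ is not a vertex of $\Gamma_{\bb}$;
\item[(ii)] $\sum_{\bb}\beta_{2,\bb}\,z^{|\bb|}=\sum_{(\bp,i)}z^{E-\ell_i(\bp)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that $\bb$ is the end of an arm $(\bp,i)$ if and only if $j$ and $k$ are vertices of $\Gamma_{\bb}$ that lie in different components.

Let $\bb$ be the end of $(\bp,i)$. Then $j$ and $k$ are vertices. The set $\{j,k\}$ is not a face, since $\bb-\be_j-\be_k<\bp$. By the maximality of the length, $\{i,j\}$ and $\{i,k\}$ are not both faces. Thus $j$ and $k$ lie in different components.

Conversely, assume that they are vertices in different components. Then $b_j,b_k\ge1$ and $x^{\bb-\be_j-\be_k}\in X$. Multiply this monomial by the largest power of $x_i$ that keeps it in $X$. The result is maximal in $X$, because its multiples by $x_j$ and by $x_k$ lie in $I$. So there is a corner $\bp=\bb+\ell\be_i$, and $1\le\ell\le\ell_i(\bp)$. If $\ell<\ell_i(\bp)$, then both $\{i,j\}$ and $\{i,k\}$ would be faces of $\Gamma_{\bb}$. This proves the claim.

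As $|\bp|=E$, the corner $\bp$ is determined by $\bb$ and $i$. Therefore the number of arms ending at $\bb$ is the number of pairs of vertices of $\Gamma_{\bb}$ in different components. A disconnected $\Gamma_{\bb}$ consists of two points, or of an edge and a point, or of three points. In these cases $1$, $2$, or $3$ arms end at $\bb$, while $\beta_{2,\bb}$ equals $1$, $1$, or $2$, respectively. There are $3t$ arms, so the inequality follows. Equality means that only the first case occurs, which gives (i) and (ii).
\end{proof}

We call $I$ \emph{tight} if equality holds in Proposition \ref{prop:tight}. Next we compare the arms of a tight ideal with its generators. For a corner $\bp$, let $G(\bp,i)$ be the set of minimal elements, with respect to $\le$, of
\[
\{\ba\in\NN^3 \;:\; x^{\ba}\in I,\ a_i=p_i,\ a_j<p_j,\ a_k<p_k\}.
\]
This set contains $\bp-\be_j-\be_k$, so $G(\bp,i)$ is not empty. Each $\bg\in G(\bp,i)$ satisfies $\bg-\be_i<\bp$, and hence $x^{\bg}$ is a minimal generator of $I$.

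\begin{lem}\label{lem:stair}
Let $I$ be tight, and write $G(\bp,i)=\{\bg^0,\dots,\bg^n\}$. Then there are numbers $\lambda_1,\dots,\lambda_n$, each the length of some arm, such that
\begin{equation}\label{eq:stair}
\delta(\bg^0)+\dots+\delta(\bg^n)=\ell_j(\bp)+\ell_k(\bp)+\lambda_1+\dots+\lambda_n.
\end{equation}
All the $\delta(\bg^r)$ and $\lambda_r$ are at most $\ell_j(\bp)+\ell_k(\bp)$. If $n=0$, then $\bg^0=\bp-\ell_j(\bp)\be_j-\ell_k(\bp)\be_k$.
\end{lem}

\begin{proof}
Number the elements so that $g^0_j<\dots<g^n_j$ and $g^0_k>\dots>g^n_k$. Let $\bb$ be the end of the arm $(\bp,j)$. Since $x^{\bb-\be_k}\in I$, we have $b_j\ge g^0_j$. If $b_j>g^0_j$, then $\bb-\be_j\ge\bg^0$, so $j$ is a vertex of $\Gamma_{\bb}$, against Proposition \ref{prop:tight}(i). Arguing in the same way for $(\bp,k)$, we get
\begin{equation}\label{eq:ends}
p_j-g^0_j=\ell_j(\bp)\quad\text{and}\quad p_k-g^n_k=\ell_k(\bp).
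\end{equation}

For $1\le r\le n$, let $\bb^r$ be the coordinatewise maximum of $\bg^{r-1}$ and $\bg^r$. Then $j$ and $k$ are vertices of $\Gamma_{\bb^r}$. They do not span an edge, because $\bb^r-\be_j-\be_k$ lies above no element of $G(\bp,i)$. The index $i$ is not a vertex, because $\bb^r-\be_i<\bp$. By the claim in the previous proof, $\bb^r$ is the end of an arm, whose length is $\lambda_r=\delta(\bb^r)$. Now
\[
\delta(\bg^r)=(p_j-g^r_j)+(p_k-g^r_k)\quad\text{and}\quad\lambda_r=(p_j-g^r_j)+(p_k-g^{r-1}_k),
\]
and all assertions follow from \eqref{eq:ends}.
\end{proof}

\begin{lem}\label{lem:distinct}
Let $I$ be tight. If $G(\bp,i)=G(\bp',i')=\{\bg\}$, then $(\bp,i)=(\bp',i')$.
\end{lem}

\begin{proof}
Suppose that the pairs differ. Choose an index $k\notin\{i,i'\}$. By symmetry we may assume $p_k\le p'_k$. Let $\bb$ and $\bb'$ be obtained from $\bg$ by replacing its $k$-th entry with $p_k$ and $p'_k$, respectively. By Lemma \ref{lem:stair}, $\bb$ is the end of $(\bp,j)$, so $x^{\bb-\be_i}\in I$.

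If $i'=i$, then $p_i=g_i=p'_i$. Since $\bp\ne\bp'$ and $|\bp|=|\bp'|$, we get $p_k<p'_k$. Then $\bb-\be_i<\bp'$, a contradiction. If $i'=j$, then $\bb'$ is the end of $(\bp',i)$. Since $\bb'\ge\bb$, the index $i$ is a vertex of $\Gamma_{\bb'}$, against Proposition \ref{prop:tight}(i).
\end{proof}

\begin{example}
Let $X$ have maximal monomials $x_1x_3^8$, $x_1^2x_2^4x_3^3$, and $x_2^3x_3^6$. Then $E=12$, and
\[
I=(x_1^3,\ x_2^5,\ x_3^9,\ x_1^2x_3^4,\ x_1x_2x_3^4,\ x_2^4x_3^4,\ x_2x_3^7)
\]
has total Betti numbers $7,9,3$, so it is tight. The arms at the corner $\bp=(1,4,7)$ have lengths $1,3,3$. Each set $G(\bp,i)$ has a single element. These give the last three generators, of codegrees $3+3$, $1+3$, and $1+3$.
\end{example}


\subsection{The reduction}

We start from the following problem.

\medskip
\noindent\textsc{Pairing}. \emph{Given positive integers $u_1,\dots,u_{2m}$ and $\sigma_1,\dots,\sigma_m$, written in unary, with $\sum u_j=\sum\sigma_i$, can the $u_j$ be split into $m$ pairs whose sums are $\sigma_1,\dots,\sigma_m$?}
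\medskip

This problem is NP-complete. Indeed, Numerical Matching with Target Sums, in which each pair must take one number from each of two given lists of length $m$, is NP-complete in the strong sense \cite[Problem SP17]{GJ}. It reduces to \textsc{Pairing} if we replace each number $a$ on the first list by $4a+1$, each number $b$ on the second by $4b+2$, and each target $c$ by $4c+3$.

Fix an instance. Let $N$ be the least integer that exceeds $m+1$ and all the given numbers, and put $U=N^2$. Replace each $u_j$ by $N(3N+u_j)+1$ and each $\sigma_i$ by $N(6N+\sigma_i)+2$. This does not affect solvability, and we call the new instance \emph{normalized}. Put also $d_i=N(5N-1-i)+1$ for $0\le i\le m$. Then $d_0>\dots>d_m$, and
\begin{equation}\label{eq:windows}
\begin{gathered}
3U<u_j<4U<d_i<5U,\qquad 6U<\sigma_i<7U,\\
u_j\equiv d_i\equiv1\pmod N,\qquad\sigma_i\equiv2\pmod N.
\end{gathered}
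\end{equation}

Set
\[
S=20U,\qquad \eta_i=30U+d_1+\dots+d_i\quad(0\le i\le m),\qquad E=S+\eta_m.
\]
Letting each index run through its whole range, define the multisets
\begin{align*}
\cA&=\{u_j\}\cup\{d_i\}\cup\{S-\sigma_i\}\cup\{S-d_i\}\cup\{\eta_i\},\\
\cG&=\{\sigma_i\}\cup\{S-u_j\}\cup\{\eta_i+d_i\}\cup\{S,\ S-d_0+\eta_0\},
\end{align*}
with $6m+3$ and $4m+3$ elements, respectively, and the polynomial
\begin{equation}\label{eq:F}
F(z)=1-\sum_{\gamma\in\cG}z^{E-\gamma}+\sum_{\lambda\in\cA}z^{E-\lambda}-(2m+1)z^E.
\end{equation}

\begin{lem}\label{lem:disjoint}
The elements of $\cA$ and $\cG$ lie strictly between $0$ and $E$, and no number belongs to both multisets. The elements smaller than $10U$ are exactly the $u_j$ and $d_i$ in $\cA$, and the $\sigma_i$ in $\cG$.
\end{lem}

\begin{proof}
Everything follows at once from \eqref{eq:windows}, except that we must compare $\eta_l$ with $\eta_i+d_i$ and with $S-d_0+\eta_0$. The difference $\eta_l-\eta_i$ is at most $0$, or equal to $d_{i+1}$, or greater than $8U$, so it is never $d_i$. Modulo $N$, we have $\eta_l\equiv l$ and $S-d_0+\eta_0\equiv-1$, and these differ because $0\le l\le m\le N-2$.
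\end{proof}

\begin{prop}\label{prop:reduction}
The normalized instance has a solution if and only if $F(z)=(1-z)^3h(z)$ for some pure order ideal in $x_1,x_2,x_3$.
\end{prop}

\begin{proof}
Suppose first that there is a solution, and let $v_i,w_i$ be the pair with sum $\sigma_i$. Put $\zeta_i=d_i+\dots+d_m$ and $\zeta_{m+1}=0$, so that $\eta_i+\zeta_{i+1}=E-S$ for $0\le i\le m$. The vectors
\[
\bp_i=(S-d_i,\ \eta_i,\ \zeta_i)\quad(0\le i\le m),\qquad
\bq_i=(S-\sigma_i,\ \eta_{i-1}+v_i,\ \zeta_i+w_i)\quad(1\le i\le m)
\]
have positive entries with sum $E$. They are therefore the corners of a pure order ideal, which we now cut into boxes.

Along $\bp_0,\dots,\bp_m$ the first two coordinates increase and the third decreases. Thus the vectors $\ba\in\NN^3$ with $\ba<\bp_i$ for some $i$ form the disjoint union of the boxes
\begin{equation}\label{eq:box1}
[0,S-d_i)\times[0,\eta_i)\times[\zeta_{i+1},\zeta_i)\qquad(0\le i\le m).
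\end{equation}
Now let $\ba<\bq_i$. By \eqref{eq:windows}, if $a_2<\eta_{i-1}$ then $\ba<\bp_{i-1}$, and if $a_3<\zeta_i$ then $\ba<\bp_i$. The other vectors $\ba<\bq_i$ form the box
\begin{equation}\label{eq:box2}
[0,S-\sigma_i)\times[\eta_{i-1},\eta_{i-1}+v_i)\times[\zeta_i,\zeta_i+w_i)\qquad(1\le i\le m).
\end{equation}
On this box the third coordinate lies in $[\zeta_i,\zeta_{i-1})$ and the second is at least $\eta_{i-1}$. Hence all the boxes \eqref{eq:box1} and \eqref{eq:box2} are pairwise disjoint.

Write $\langle n\rangle=z^{E-n}$. If one of our boxes has side lengths $a,b,c$, then its least element has codegree $a+b+c$, and so its contribution to $(1-z)^3h(z)$ is
\[
\langle a+b+c\rangle-\langle a+b\rangle-\langle a+c\rangle-\langle b+c\rangle+\langle a\rangle+\langle b\rangle+\langle c\rangle-\langle0\rangle.
\]
For \eqref{eq:box1} and \eqref{eq:box2} this equals, respectively,
\begin{gather*}
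\langle S+\eta_i\rangle-\langle S-d_i+\eta_i\rangle-\langle S\rangle-\langle\eta_i+d_i\rangle+\langle S-d_i\rangle+\langle\eta_i\rangle+\langle d_i\rangle-\langle0\rangle,\\
\langle S\rangle-\langle S-w_i\rangle-\langle S-v_i\rangle-\langle\sigma_i\rangle+\langle S-\sigma_i\rangle+\langle v_i\rangle+\langle w_i\rangle-\langle0\rangle.
\end{gather*}
Since $\eta_i-d_i=\eta_{i-1}$ for $i\ge1$, the first two terms of the first line telescope to $1-\langle S-d_0+\eta_0\rangle$. The sum over all boxes is thus $F(z)$.

Conversely, suppose that $F(z)=(1-z)^3h(z)$ for an arbitrary pure order ideal, and let $I$ be the corresponding ideal. The leading term of $F$ shows that the socle degree is $E-3$ and that $t=2m+1$. Compare \eqref{eq:series} with \eqref{eq:F}. Since $\cA$ and $\cG$ are disjoint, for each $\lambda$ the sum of the $\beta_{2,\bb}$ with $\delta(\bb)=\lambda$ is at least the multiplicity of $\lambda$ in $\cA$. But $\cA$ has $3t$ elements. By Proposition \ref{prop:tight}, equality holds for every $\lambda$, the ideal $I$ is tight, and $\cA$ is the multiset of the lengths of its arms. It follows that $\cG$ is the multiset of the codegrees of its minimal generators.

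Call an arm \emph{short} if its length is less than $10U$, and a minimal generator \emph{short} if its codegree is less than $10U$. By Lemma \ref{lem:disjoint}, there are $3m+1$ short arms, with lengths $u_j$ and $d_i$, and there are $m$ short generators, with codegrees $\sigma_i$.

Assume that a corner $\bp$ has two short arms, $(\bp,j)$ and $(\bp,k)$, and apply Lemma \ref{lem:stair} with $i$ the third index. As $\ell_j(\bp)+\ell_k(\bp)<10U$, all generators and arms occurring in \eqref{eq:stair} are short. In particular, $n+1\le m<N$. Reducing \eqref{eq:stair} modulo $N$ gives
\[
2(n+1)\equiv n+2\pmod N,
\]
and so $n=0$. Hence every pair of short arms at a common corner determines a short generator, whose codegree is the sum of the two lengths. By Lemma \ref{lem:distinct}, different pairs determine different generators.

Let $s(\bp)$ be the number of short arms at $\bp$. We have shown the first inequality in
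\[
m\ \ge\ \sum_{\bp}\binom{s(\bp)}{2}\ \ge\ \sum_{\bp}\big(s(\bp)-1\big)=(3m+1)-(2m+1)=m.
\]
The second is strict unless every $s(\bp)$ is $1$ or $2$. So exactly $m$ corners have two short arms, and the sums of the lengths in these $m$ disjoint pairs of arms are $\sigma_1,\dots,\sigma_m$. None of these arms has length $d_i$, since the sum would then exceed $7U$. Their lengths are therefore $u_1,\dots,u_{2m}$, and we have found a solution.
\end{proof}

Our main theorem now follows.

\begin{thm}\label{thm:main}
It is NP-complete to decide whether a given sequence of positive integers $(1,3,h_2,\dots,h_e)$ is a pure $O$-sequence.
\end{thm}

\begin{proof}
The input has length at least $e$, and there are only $\binom{e+3}{3}$ monomials of degree at most $e$ in three variables. An order ideal is thus a certificate that can be checked in polynomial time.

For hardness, take an instance of \textsc{Pairing}, normalize it, and compute $F(z)$. Its degree $E=O(mN^2)$ is polynomial in the size of the instance. If $F(z)/(1-z)^3$ is a polynomial whose coefficients are positive and begin with $1,3$, output these coefficients. Otherwise output $(1,3,7)$, which is not a pure $O$-sequence. For a solvable instance the first case occurs, because the order ideal constructed above contains all three variables. By Proposition \ref{prop:reduction}, the output is a pure $O$-sequence exactly when the instance is solvable.
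\end{proof}

Knowing the graded Betti numbers does not make the problem easier. When a Betti table is the input, we assume that it is written out as a full rectangular array.

\begin{cor}\label{cor:betti}
It is NP-complete to decide whether a given table is the Betti table of $R/I$ for some artinian monomial ideal $I\subset R=K[x_1,x_2,x_3]$.
\end{cor}

\begin{proof}
The generators of $I$ form a certificate, since the Betti numbers can be read off from polynomially many complexes $\Gamma_{\bb}$. For hardness, consider the table with generators in the degrees $E-\gamma$ for $\gamma\in\cG$, first syzygies in the degrees $E-\lambda$ for $\lambda\in\cA$, and $2m+1$ second syzygies in degree $E$. An artinian algebra with this table is level and has Hilbert series $F(z)/(1-z)^3$. Conversely, we saw in the proof of Proposition \ref{prop:reduction} that every monomial level quotient of $R$ with this Hilbert series has this table.
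\end{proof}

\begin{rem}\label{rem:two}
The situation in two variables is entirely different. There the $t$ corners cut the segment from $(0,e+2)$ to $(e+2,0)$ into $t+1$ pieces, whose lattice lengths $\gamma$ can be any positive integers with sum $e+2$, and
\[
(1-z)^2h(z)=1-\sum_{\gamma}z^{e+2-\gamma}+tz^{e+2}.
\]
Consequently, a sequence of positive integers with $h_0=1$ is a pure $O$-sequence of codimension at most two if and only if $(1-z)^2h(z)$ has no positive coefficient in degrees $1,\dots,e+1$.
\end{rem}


\section{The $f$-vectors of pure simplicial complexes}\label{sec:pure}

The order ideals above are far from squarefree, and for simplicial complexes we need another way to prevent cancellation. If a complex has facets $F_1,\dots,F_t$, then inclusion-exclusion gives
\begin{equation}\label{eq:IE}
\sum_{j\ge0}f_{j-1}z^j=\sum_{\emptyset\ne J\subset\{1,\dots,t\}}(-1)^{\#J-1}(1+z)^{s(J)},
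\qquad\text{where } s(J)=\#\bigcap_{i\in J}F_i.
\end{equation}
We will choose $f$-vectors for which none of these $2^t-1$ terms can cancel. This is the numerical counterpart of the minimality of a Taylor resolution.

Let $t\ge3$, and let $B$ and $w_1,\dots,w_{\binom t2}$ be integers with $0\le w_l\le B$. Put $W=B+1$ and
\[
\Phi(y)=t\,y^{(t-1)W+B}-\sum_{l}y^{(t-2)W+w_l}+\sum_{k=3}^t(-1)^{k-1}\binom tk y^{(t-k)W}.
\]
An \emph{admissible placement} is a one-to-one assignment of the weights $w_l$ to the edges of the complete graph on $t$ vertices such that the weights at each vertex add up to at most $B$.

\begin{prop}\label{prop:placement}
The coefficients of $\Phi(1+z)$ form the $f$-vector of a pure simplicial complex if and only if there is an admissible placement.
\end{prop}

\begin{proof}
Given an admissible placement, let $w_{ij}$ be the weight of the edge $ij$. Define sets $F_1,\dots,F_t$ as follows. For each $i$, take $W$ vertices that belong to all sets except $F_i$, and $B-\sum_{j\ne i}w_{ij}$ vertices that belong to $F_i$ only. For each pair $ij$, take $w_{ij}$ further vertices that belong to $F_i$ and $F_j$ only. Then $s(J)-(t-\#J)W$ equals $B$ if $\#J=1$, equals $w_{ij}$ if $J=\{i,j\}$, and is zero otherwise. So the $F_i$ are the facets of a pure complex, and \eqref{eq:IE} equals $\Phi(1+z)$.

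Conversely, suppose that \eqref{eq:IE} equals $\Phi(1+z)$ for some pure complex. By the leading term, the complex has exactly $t$ facets. Call $[(t-k)W,(t-k+1)W)$ the \emph{$k$-th band}, for $1\le k\le t$. The nonzero coefficients of $\Phi$ in the $k$-th band have sign $(-1)^{k-1}$, and their absolute values add up to $\binom tk$. The total over all bands is $2^t-1$, so there is no cancellation in
\[
\Phi(y)=\sum_J(-1)^{\#J-1}y^{s(J)}.
\]
Thus each $s(J)$ lies in some band $\kappa(J)$, and $\kappa(J)\equiv\#J\pmod2$. Adding an element to $J$ cannot increase $s(J)$ and changes the parity of $\kappa(J)$, so it strictly increases $\kappa(J)$. Every $J$ belongs to a chain of $t$ nonempty subsets, and there are only $t$ bands. Therefore $\kappa(J)=\#J$.

It follows that $s(\{i\})=(t-1)W+B$, that $s(J)=(t-\#J)W$ for $\#J\ge3$, and that the numbers $w_{ij}=s(\{i,j\})-(t-2)W$ are a rearrangement of the $w_l$. The number of vertices that belong to $F_i$ only is
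\[
\sum_{J\ni i}(-1)^{\#J-1}s(J)=B-\sum_{j\ne i}w_{ij}+W\sum_{k=0}^{t-1}(-1)^k\binom{t-1}{k}(t-1-k).
\]
The last sum vanishes because $t\ge3$. Hence $\sum_{j\ne i}w_{ij}\le B$ for all $i$.
\end{proof}

\begin{thm}\label{thm:pure}
It is NP-hard to decide whether a given sequence of integers, written in binary, is the $f$-vector of a pure simplicial complex.
\end{thm}

\begin{proof}
Take a normalized instance of \textsc{Pairing}. Set $t=2m+2$, $H=2\sum\sigma_i$, and $B=2H+1$. As weights we take the $m+1$ \emph{heavy} weights $B-H,B-\sigma_1,\dots,B-\sigma_m$, the $3m$ \emph{light} weights $u_1,\dots,u_{2m},\sigma_1,\dots,\sigma_m$, and as many zeros as are needed to reach $\binom t2$. The light weights add up to $H$. The degree of $\Phi$ is polynomial in the size of the instance, so $\Phi(1+z)$ can be computed in polynomial time. By Proposition \ref{prop:placement}, it suffices to show that an admissible placement exists exactly when the instance is solvable.

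Every heavy weight exceeds $B/2$. In an admissible placement the heavy edges therefore form a perfect matching. Call the ends of the edge of weight $B-H$ \emph{hubs}, and the other $2m$ vertices \emph{bins}. The room left at the bins is $\sigma_1,\sigma_1,\dots,\sigma_m,\sigma_m$, with sum $H$. Every light edge meets a bin, since the edge between the hubs is taken. Comparing totals, we see that every light edge joins a bin to a hub and that all bins are filled exactly. In particular, no bin meets more than two light edges.

By \eqref{eq:windows}, a light edge of weight $\sigma_i$ cannot share its bin with another light edge, so it fills a bin with room $\sigma_i$. The remaining $m$ bins have room $\sigma_1,\dots,\sigma_m$, and they receive the edges of weights $u_1,\dots,u_{2m}$, two each. This is a solution.

Conversely, given a solution, place the heavy weights on a perfect matching. For each $i$, join one end of the edge of weight $B-\sigma_i$ to the two hubs, using the pair with sum $\sigma_i$, and join the other end to a hub, using the weight $\sigma_i$. Each hub has room $H$, so the placement is admissible.
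\end{proof}


\section{The inverse system algebras of linear spaces}\label{sec:linear}

Consider a linear space with $d$ points and $L_k$ lines of size $k$ for each $k\ge2$. We call $(d;L_2,\dots,L_d)$ its \emph{line sequence}. In this section we show that line sequences are hard to recognize, and then translate the result into algebra.

We reduce from \textsc{3-Partition}: given integers $a_1,\dots,a_{3m}$ and $C$, written in unary, with $C/4<a_i<C/2$ and $\sum a_i=mC$, can the $a_i$ be split into triples with sum $C$? This problem is NP-complete \cite[Problem SP15]{GJ}. We may assume that $m$ is even. Indeed, if $m$ is odd, pass to the numbers $30a_i$, $10C+1$, $10C+1$, $10C-2$ and the target $30C$. Reduction modulo $10$ shows that the three new numbers must form a triple by themselves.

Let $Q$ be the least power of $7$ with $Q\ge42C+240$, and put
\[
c=\frac{Q+2-42C}{3},\qquad k_i=42a_i+c,\qquad k_i'=Q-k_i\qquad(1\le i\le 3m).
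\]
The number $c$ is an odd integer prime to $7$. Hence $k_i$ is odd, $k'_i$ is even, and $\gcd(k_i,k'_i)=1$. Since $k_i-2=42a_i+(c-2)$ and $Q-4=42C+3(c-2)$, three of the $a_i$ have sum $C$ exactly when the corresponding numbers $k_i-2$ have sum $Q-4$. For the same reason,
\begin{equation}\label{eq:quarter}
\frac{Q-4}{4}<k_i-2<\frac{Q-4}{2},\qquad\text{and so}\qquad \frac Q4<k_i<\frac Q2<k'_i<Q.
\end{equation}

Choose integers $n_i$ and $n'_i$ with
\[
k_in_i=k'_in'_i+1\quad\text{and}\quad k'_i\le n_i<2k'_i,
\]
and set
\[
s=m+\sum_ik'_in'_i,\qquad r=s-Q+3,\qquad
\tau=\binom s2-\sum_i\left[n_i\binom{k_i}{2}+n'_i\binom{k'_i}{2}\right].
\]
Every $n_i$ is odd, and $s$ is even. We have $s\ge k_1n_1>Q^2/8$ and $\sum_i(k_in_i+k'_in'_i)=2s+m\le3s$. As $Q\ge240$, these bounds and \eqref{eq:quarter} give
\begin{equation}\label{eq:sparse}
Q\le\frac{s}{30},\qquad\sum_i(n_i+n'_i)\le\frac{s}{20},\qquad\tau>0.
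\end{equation}

We ask for a linear space on $s+r$ points whose lines are exactly the following:
\begin{equation}\label{eq:lines}
\begin{gathered}
\text{one line of size $r$, and $\tau$ lines of size $3$;}\\
\text{for each $i$, $n_i$ lines of size $k_i+1$ and $n'_i$ lines of size $k'_i+1$.}
\end{gathered}
\end{equation}
The long line will force all other lines to meet it, as in the extremal case of the bound of Stanton and Kalbfleisch \cite{SK}.

\begin{lem}\label{lem:necessary}
If such a linear space exists, then the instance of \textsc{3-Partition} is solvable.
\end{lem}

\begin{proof}
Let $\ell_0$ be the line of size $r$, and let $Y$ be the set of the $s$ points outside it. Every other line $\ell$ has at least $\#\ell-1$ points in $Y$. Counting the pairs in $Y$ and using the definition of $\tau$, we get
\[
\sum_{\ell\ne\ell_0}\binom{\#(\ell\cap Y)}{2}=\binom s2=\sum_{\ell\ne\ell_0}\binom{\#\ell-1}{2}.
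\]
Thus every line meets $\ell_0$, and so each point $y\in Y$ lies on exactly $r$ lines. These lines cover the other $s-1$ points of $Y$ once each, whence
\[
\sum_{\ell\ni y}(\#\ell-3)=s-1-r=Q-4.
\]

Give each incident pair $(y,\ell)$ with $y\in Y$ the weight $\#\ell-3$. The nonzero weights consist, for each $i$, of $k'_in'_i+1$ copies of $k_i-2$ and $k'_in'_i$ copies of $k'_i-2$. The points of $Y$ split them into groups with sum $Q-4$. In a group that contains a weight $k'_i-2$, the other weights add up to $k_i-2$, and by \eqref{eq:quarter} there is just one of them. After all such groups are removed, the multiset $\{k_1-2,\dots,k_{3m}-2\}$ remains. It is split into groups with sum $Q-4$, which are triples by \eqref{eq:quarter}.
\end{proof}

For the converse we use two theorems on simple graphs with an even number $n$ of vertices. Such a graph has a perfect matching if its minimum degree is at least $n/2$, by Dirac's theorem \cite{Di}. Its edges can be partitioned into perfect matchings if it is regular of degree at least $6n/7$, by a theorem of Chetwynd and Hilton \cite{CH}.

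\begin{lem}\label{lem:sufficient}
If the instance of \textsc{3-Partition} is solvable, then there is a linear space on $s+r$ points with the lines \eqref{eq:lines}.
\end{lem}

\begin{proof}
For each $i$, take a separate copy of the set $\{0,1,\dots,k_in_i-1\}$. Its residue classes modulo $n_i$ are $n_i$ blocks of size $k_i$, which we call \emph{odd}. Cut its nonzero elements into $n'_i$ intervals of length $k'_i$, which we call \emph{even} blocks. Since $k'_i\le n_i$, an odd and an even block share at most one point. Now, for each triple in a solution, identify the points $0$ of the three corresponding copies. We obtain a set $Y$ of $s$ points, on which any two blocks share at most one point. Each $y\in Y$ lies in two or three blocks $D$, and
\begin{equation}\label{eq:weight}
\sum_{D\ni y}(\#D-2)=Q-4.
\end{equation}
In particular, $y$ shares a block with at most $Q-1$ other points. There are $\tau$ pairs of points that lie in no block; call them \emph{free}.

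We will arrange the blocks and the free pairs into $r$ classes, each of which is a partition of $Y$. The number $\sum n_i$ of odd blocks is even and at least $6$, and each odd block meets at most two others. By Dirac's theorem, the odd blocks can be grouped into pairs of disjoint blocks. Begin one class with each such pair, and one class with each even block. By \eqref{eq:quarter} and \eqref{eq:sparse}, we have begun $\nu\le s/20$ classes, each covering an even number of points less than $Q$.

Complete these classes one after another. At each step, consider the graph of the free pairs not used so far, restricted to the points that the current class does not yet cover. It has an even number of vertices and minimum degree at least $s-2Q-\nu\ge s/2$. So it has a perfect matching, which completes the class.

At this stage each point lies in exactly $\nu$ of the blocks and pairs that have been used. By \eqref{eq:weight}, they join it to $\nu+Q-4$ other points. The unused free pairs therefore form a regular graph on $Y$ of degree
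\[
s-1-(\nu+Q-4)=r-\nu\ge s-\frac{s}{30}-\frac{s}{20}>\frac{6s}{7}.
\]
By the theorem of Chetwynd and Hilton, they split into $r-\nu$ further classes.

Finally, add one new point for each of the $r$ classes, and adjoin it to all blocks and pairs of its class. Together with the set of the new points, the resulting sets are the lines of the required linear space.
\end{proof}

\begin{thm}\label{thm:linear}
It is NP-complete to decide whether a given sequence $(d;L_2,\dots,L_d)$ is the line sequence of a linear space.
\end{thm}

\begin{proof}
The input has length at least $d$, and a linear space on $d$ points has at most $\binom d2$ lines, so the problem is in NP. We have $Q=O(C)$ and $s=O(mQ^2)$, so the sequence described by \eqref{eq:lines} can be written down in polynomial time. Lemmas \ref{lem:necessary} and \ref{lem:sufficient} complete the reduction.
\end{proof}

\begin{cor}\label{cor:linear}
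It is NP-hard to decide whether a given sequence is the Hilbert function of the inverse system algebra of a linear space, and it is NP-complete to decide whether a given table is the Betti table of such an algebra.
\end{cor}

\begin{proof}
In Theorem \ref{thm:linear} we may restrict attention to inputs with $\sum_k\binom k2L_k=\binom d2$, since every line sequence satisfies this identity. The Hilbert function of the inverse system algebra is given by
\[
h_1=d,\qquad h_j=\sum_k\binom kjL_k\quad(j\ge2)
\]
(see \cite[Sections 2 and 3]{CMNZ}). These equations are unitriangular in the $L_k$. Hence the sequence $h$ computed from an input is the Hilbert function of a linear space if and only if the input is a line sequence.

The formulas of \cite[Theorem 3.4]{CMNZ} express the graded Betti numbers of the algebra in terms of $d$ and the $L_k$, and they can be evaluated in time polynomial in the size of the input. They give $\beta_{1,2}=d$ and $\beta_{j,2j}=\sum_k\binom kjL_k$ for $j\ge3$. So the table computed from an input again determines that input, which proves hardness. The Betti table of a linear space on $d$ points has $d+1$ columns, so the linear space itself is a certificate of polynomial size.
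\end{proof}


\end{document}
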